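\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Irr}{\operatorname{Irr}}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title[The twisted Gan--Gross--Prasad problem over finite fields]
{Theta correspondence and the twisted Gan--Gross--Prasad problem over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The twisted Gan--Gross--Prasad problem over a finite field asks for the multiplicity with which an irreducible representation of $Sp_{2n}(q^2)$ or $GL_n(q^2)$ meets the Weil representation of $Sp_{2n}(q)$ or $U_n(q)$. N.~H. Le computed it for Deligne--Lusztig characters. We give a closed formula for every irreducible representation and every odd $q$. The main tool is a functional equation, which comes from the effect of the spinor character on the theta correspondence for symplectic-odd orthogonal dual pairs.
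\end{abstract}

\maketitle

\section{Introduction}

The Fourier--Jacobi case of the Gan--Gross--Prasad problem compares a representation of $H\times H$, restricted to the diagonal, with the Weil representation of a unitary or symplectic group $H$. Over finite fields it has been studied in many works (see e.g. \cite{HS, LMS, LW2, W1, W2}). In \cite{GGP}, W.~T. Gan, B.~H. Gross and D. Prasad proposed a twisted variant, where $H\times H$ is replaced by the group of points of $H$ over a quadratic extension. Its analogue over finite fields was taken up by N.~H. Le \cite{Le}, who obtained a formula for Deligne--Lusztig characters and a complete answer for the cuspidal representations arising from them. To our knowledge the problem has remained open for general irreducible representations. In this paper we solve it in odd characteristic.

Let $\F$ be a field with $q$ elements, $q$ odd, and let $\E$ be its quadratic extension. We consider two cases:
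\[
\text{(Sp)}\quad G=Sp_{2n}(q^2),\ H=Sp_{2n}(q);\qquad\qquad
\text{(U)}\quad G=GL_n(q^2),\ H=U_n(q).
\]
Let $\omega$ be the Weil representation of $H$ \cite{G}. In case (Sp) it is attached to a nontrivial additive character $\psi$ of $\F$, and in case (U) its character is $g\mapsto(-1)^n(-q)^{\dim\ker(g-1)}$. The problem is to compute
\[
m(\pi)=\dim\operatorname{Hom}_H(\pi,\omega),\qquad \pi\in\Irr(G).
\]
In case (Sp) this number is not determined by the scalar products of $\pi$ with Deligne--Lusztig characters. For example, the two characters of $SL_2(q^2)$ of degree $(q^2+1)/2$ have the same uniform projection, but their multiplicities are $1$ and $0$.

To state the answer, put
\[
\cA=\overline{\F}{}^\times\setminus\{\pm1\},\quad \phi(a)=-a^{-q}\quad\text{in case (Sp)};\qquad
\cA=\overline{\F}{}^\times,\quad \phi(a)=a^{q}\quad\text{in case (U)}.
\]
In both cases $\phi^2(a)=a^{q^2}$. Let $[a]$ be the orbit of $a\in\cA$ under $\phi$ and, in case (Sp), inversion. In case (Sp) put $e(a)=-$ if $a^{-1}$ lies in the $\phi$-orbit of $a$. In case (U) put $e(a)=-$ if this orbit has odd length. Otherwise put $e(a)=+$.

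Let $\lambda,\lambda'$ be partitions. If $|\lambda_j-\lambda'_j|>1$ for some $j$, put $c^\pm(\lambda,\lambda')=0$. Otherwise let $n_i=\#\{j:\lambda_j=\lambda'_j=i\}$ for $i\geq1$, and put
\[
c^+(\lambda,\lambda')=\prod_{i\geq 1}(n_i+1),\qquad
c^-(\lambda,\lambda')=\begin{cases}1&\text{if every $n_i$ is even},\\0&\text{otherwise.}\end{cases}
\]
Lusztig's Jordan decomposition attaches to $\pi$ a partition $\lambda_a(\pi)$ for each $a\in\cA$ (see \S\ref{jordan}), and we define
\begin{equation}\label{m0}
m_0(\pi)=\prod_{[a]\subset\cA}c^{e(a)}\big(\lambda_a(\pi),\lambda_{\phi(a)}(\pi)\big).
\end{equation}

In case (Sp) there are also two symbols, at the eigenvalues $1$ and $-1$. We record them as \emph{labels}, that is, triples $(\mu;\alpha,\beta)$ formed by an integer and two partitions. There is one label $L_{\cT}(\pi)$ for each Witt tower $\cT$ of quadratic spaces over $\E$, and it governs the theta lifting of $\pi$ to that tower with respect to $\psi\circ\operatorname{Tr}_{\E/\F}$ (see Theorem \ref{mqz}). We call two labels \emph{adjacent} if they can be written, in some order, as
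\begin{equation}\label{adj}
(\mu;\alpha,\beta),\quad(\mu+1;\alpha',\beta'),\qquad\text{with $\alpha/\alpha'$ and $\beta'/\beta$ vertical strips.}
\end{equation}

\begin{theorem}\label{main1}
Let $q$ be odd and let $\pi$ be any irreducible representation of $Sp_{2n}(q^2)$. Let $\cT$ be the tower of split even-dimensional quadratic spaces over $\E$, and $\cT'$ the tower of odd-dimensional spaces of nonsquare discriminant. Then
\[
\dim\operatorname{Hom}_{Sp_{2n}(q)}(\pi,\omega)=
\begin{cases}m_0(\pi)&\text{if $L_{\cT}(\pi)$ and $L_{\cT'}(\pi)$ are adjacent},\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

In particular the Steinberg representation is the only unipotent representation with nonzero multiplicity (Corollary \ref{unip}). For cuspidal representations the multiplicity is at most one, and Corollary \ref{cusp} says when it is one.

The starting point of the proof is taken from the work of D. Liu and Z. Wang \cite{LW1}, which builds on \cite{AM, AMR}. They read off from Pan's formula \cite{P1} for the uniform projection of the Weil character that the symplectic-odd orthogonal correspondence involves a twist by the spinor character, and they combine this with conservation relations and Jacquet modules. We apply the same reasoning to the trivial representation. Its lifts from $Sp_{2n}$ and from $Sp_{2(N-n)}$ to $O_{2N+1}$ turn out to differ exactly by a spinor character. A see-saw converts this into the functional equation
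\[
m\big(\Theta_n(\pi')\big)=m\big(\Theta_{N-n}(\nu\otimes\pi')\big),\qquad\pi'\in\Irr(O_N(q^2)),
\]
where $\Theta_n$ is the lifting to $Sp_{2n}(q^2)$ and $\nu$ is a spinor character. We solve this equation using the description of the theta correspondence by J.-J. Ma, C. Qiu and J. Zou \cite{MQZ} and by S.-Y. Pan \cite{P3}. This reduces the problem to uniform characters, and the treatment of those also gives our second result.

\begin{theorem}\label{main2}
Let $q$ be odd. For every irreducible representation $\pi$ of $GL_n(q^2)$ one has $\dim\operatorname{Hom}_{U_n(q)}(\pi,\omega)=m_0(\pi)$.
\end{theorem}

Several ingredients have predecessors. See-saw arguments were applied to the twisted problem over local fields by R. Chen and W.~T. Gan \cite{CG}. Conditions of the shape of \eqref{adj} and of $c^-$ occur in the untwisted problem \cite{LW2, W1}. A parametrization compatible with the even and the odd towers at once was constructed for large $q$ in \cite{W2}; we prove the compatibility that we need directly (Proposition \ref{cross}). Finally, Proposition \ref{DLmult} computes the same numbers as Le's formula, in the tradition of \cite{R, LMS}. We claim no priority for it, but include a short proof of the form that we use.

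In \S\ref{sec2} we collect the facts needed from Deligne--Lusztig theory. In \S\ref{sec3} we prove the functional equation and remove the eigenvalues $\pm1$. In \S\ref{sec4} we treat the other eigenvalues and finish the proofs.

Notations: Representations are complex and are identified with their characters, and $m$ is extended linearly to class functions. The symbol $\Av$ denotes an average over a finite set. A skew diagram is a horizontal (resp. vertical) strip if it has at most one box in each column (resp. row); it may be empty. The quadratic character of the multiplicative group of a finite field $k$ is written $\chi_k$ or $\chi$.

\section{Deligne--Lusztig characters}\label{sec2}

\subsection{Maximal tori and their characters}\label{tori}
Let $T$ be a maximal torus of $G$, and let $X$ be the set of weights of the underlying algebraic torus on the natural module. In case (Sp), $X$ has an involution $x\mapsto-x$. In that case subsets of $X$ carrying a torus are understood to be stable under this involution, permutations of such subsets commute with it, and functions $t\colon X\to\overline{\F}{}^\times$ satisfy $t(-x)=t(x)^{-1}$. A cycle is \emph{negative} if it contains some pair $\{x,-x\}$. There is a permutation $\sigma$ of $X$ such that
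\[
T=\{t\colon X\to\overline{\F}{}^\times\mid t(x)=t(\sigma x)^{q^2}\}.
\]
We write $\sgn$ for the sign character of the Weyl group. On a cycle of rank $r$ it equals $(-1)^r$ if the cycle is negative, and $(-1)^{r-1}$ otherwise.

After the usual choices \cite[\S5]{DL}, $T$ is a quotient of its cocharacter lattice, and a character $\theta$ of $T$ gives a homomorphism from this lattice to $\overline{\F}{}^\times$. Let $s(x)$ be its value on the cocharacter dual to $x$. Then $s(\sigma x)=s(x)^{q^2}$. The $s(x)$ are the eigenvalues of the corresponding semisimple element of the dual group. Here and below we omit the obligatory eigenvalue $1$ of an element of $SO_{2n+1}$.

A \emph{partial root} of $\sigma$ is a permutation $\tau$ of a $\sigma$-stable subset $Z_\tau\subset X$ with $\tau^2=\sigma|_{Z_\tau}$. It is a \emph{root} if $Z_\tau=X$. Put $q_*=q$ in case (Sp) and $q_*=-q$ in case (U), and let
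\[
T_\tau=\{t\in T\mid t(x)=t(\tau x)^{q_*}\text{ for }x\in Z_\tau,\ \ t(x)=1\text{ for }x\notin Z_\tau\}.
\]
This is a maximal torus of a group over $\F$ of the same type as $H$. In case (Sp) it is a product of groups $GL_1(q^r)$ and $U_1(q^r)$, the latter coming from the negative cycles. We let $\theta_\tau$ be the character which has order two on each factor, and $\epsilon_\tau=(-1)^{\#\{\text{negative cycles}\}}$. In case (U) we let $\theta_\tau=1$ and $\epsilon_\tau=(-1)^{|Z_\tau|}$.

The norm map from $\E$-points to $\F$-points of a torus is surjective. Composing with it, we see that $\theta|_{T_\tau}=\theta_\tau$ if and only if, for all $x\in Z_\tau$, the product $s(\tau x)s(x)^{q_*}$ equals $-1$ in case (Sp) and $1$ in case (U). That is,
\begin{equation}\label{cond}
\theta|_{T_\tau}=\theta_\tau\iff s(\tau x)=\phi(s(x))\text{ for all }x\in Z_\tau.
\end{equation}

\subsection{Jordan decomposition}\label{jordan}
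We refer to \cite{GM} for the following facts. Let $\pi\in\Irr(G)$ lie in the Lusztig series of a semisimple element. We call the eigenvalues of this element the eigenvalues of $\pi$. For $a\in\cA$, let $\langle a\rangle$ be its orbit under $\phi^2$ and, in case (Sp), inversion. In case (Sp), call $a$ \emph{self-dual} if $a^{q^{2d}}=a^{-1}$ for some $d\geq 1$, and take $d$ minimal. In all other cases let $d=[\E(a):\E]$.

If $a$ is an eigenvalue of multiplicity $r$, then $\langle a\rangle$ contributes to the centralizer a factor $U_r(q^{2d})$ if $a$ is self-dual, and $GL_r(q^{2d})$ otherwise. The unipotent character of this factor attached to $\pi$ is indexed by a partition $\lambda_a(\pi)$ of $r$, the trivial character being indexed by $(r)$. For an irreducible representation of an orthogonal group over $\E$ and $a\neq\pm1$, we define $\lambda_a$ in the same way, using any constituent of the restriction to the special orthogonal group.

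Suppose that all eigenvalues of $\pi$ lie in $\cA$. A pair $(T,\theta)$ with these eigenvalues is determined up to conjugacy by the classes of the permutations
\[
w_a=\begin{cases}-\sigma^d&\text{if $a$ is self-dual},\\ \sigma^d&\text{otherwise}\end{cases}
\]
of the fibres $X_a=s^{-1}(a)$, one for each $\langle a\rangle$, and these permutations are arbitrary. The centralizer is a Levi subgroup, so $\pi$ is obtained by Lusztig induction up to sign. By \cite{LS} and transitivity of induction,
\begin{equation}\label{uniform}
\pi=\pm\Av_{(w_a)}\Big(\prod_{\langle a\rangle}\rho_{\lambda_a(\pi)}(w_a)\Big)R^G_{T,\theta},
\end{equation}
where $\rho_\lambda$ is the irreducible character of the symmetric group indexed by $\lambda$.

\subsection{Invariants under $H$}
We need one special case of Lusztig's formula for symmetric spaces.

\begin{lemma}\label{galois}
The scalar product $(R^G_{T,\theta},1)_H$ is the number of roots $\tau$ of $\sigma$ with $\theta|_{T_\tau}=1$.
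\end{lemma}

\begin{proof}
Apply \cite[Theorem 3.3]{L} to the Galois involution of the restriction of scalars. Over $\overline{\F}$ this involution exchanges two factors, so a stable maximal torus is the centralizer of its fixed subtorus. Hence the signs and sign characters in Lusztig's formula are trivial. The formula then counts the double cosets $TgH$ such that $g^{-1}Tg$ is defined over $\F$ and the conjugate of $\theta$ is trivial on its $\F$-points. Transporting the Frobenius map of $g^{-1}Tg$ to $T$ gives a root $\tau$. The fixed subtorus is connected, so by Lang's theorem each root comes from exactly one double coset.
\end{proof}

\subsection{Spinor characters}\label{spin}
Let $V$ be a nondegenerate quadratic space of dimension $N$ over a finite field $k$ of odd characteristic. Its discriminant $d(V)=(-1)^{N(N-1)/2}\det V\in k^\times/k^{\times2}$ depends only on its Witt tower. For $b\in k^\times$, let $\nu_b$ be the character of $O(V)$ whose value on the reflection in a vector $v$ is $\chi(b\cdot(v,v))$. Multiplying $b$ by a nonsquare multiplies $\nu_b$ by $\det$.

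The restriction of $\nu_b$ to $SO(V)$ is the spinor character. It equals $\chi\circ\det$ on a factor $GL_r$ of a Levi subgroup. On a maximal torus $T_w$ it equals the character $\theta_w$ which has order two on each cyclic factor, and $\nu_bR_{T_w,\theta}=R_{T_w,\theta\theta_w}$ (cf. \cite[\S2.4]{LW1}). Therefore, over $\E$,
\begin{equation}\label{neg}
\lambda_a(\nu_b\pi')=\lambda_{-a}(\pi'),\qquad \pi'\in\Irr(O(V)),\quad a\neq\pm1.
\end{equation}

\section{Weil representations and the eigenvalues $\pm1$}\label{sec3}

In this section we are in case (Sp). We compute $m(\pi)$ in terms of the multiplicity of a representation without the eigenvalues $\pm1$.

\subsection{Theta lifting and labels}
Let $W$ be a symplectic space of dimension $2n$ and $V$ a quadratic space over $k=\F$ or $\E$. We use the additive character $\psi$ or $\psi\circ\operatorname{Tr}_{\E/\F}$ respectively. As in \cite{MQZ}, let $\omega_{W,V}$ be the pullback to $Sp(W)\times O(V)$ of the Weil representation of $Sp(W\otimes V)$, twisted by the character $(\chi\circ\det)^n$ of $O(V)$. Over $\E$ this twist is trivial, because $-1$ is a square. The theta liftings are
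\[
\Theta_V(\pi)=\operatorname{Hom}_{Sp(W)}(\pi,\omega_{W,V}),\qquad
\Theta_n(\pi')=\operatorname{Hom}_{O(V)}(\pi',\omega_{W,V}).
\]
We put $\Theta_n=0$ for $n<0$.

We use three known results. The first is the main theorem of \cite{P1}, in which the original assumption that $q$ be large is removed by \cite{P2}. Here $W_j$ is the Weyl group of type $B_j$, and $\epsilon_w$ is $-1$ raised to the number of negative cycles of $w$.

\begin{theorem}\label{pan}
If $\dim V=2N+1$, the uniform projection of $\omega_{W,V}$ on $Sp(W)\times SO(V)$ is
\[
\sum_{j=0}^{\min(n,N)}\ \Av_{v,w,w'}\ \sum_{\theta\in\Irr(T_v)}\epsilon_w\,
R_{T_v\times T_w,\,\theta\otimes\theta_w}\otimes R_{T_v\times T_{w'},\,\theta\theta_v\otimes1},
\]
where $(v,w,w')$ runs over $W_j\times W_{n-j}\times W_{N-j}$.
\end{theorem}

The second describes the correspondence explicitly. For a label $L=(\mu;\alpha,\beta)$ put
\[
L^t=(-\mu;\beta,\alpha),\qquad \rk L=|\alpha|+|\beta|+\lfloor\mu^2/4\rfloor,\qquad f(L)=2\beta_1-\mu .
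\]

\begin{theorem}[\cite{MQZ}]\label{mqz}
Let $\cT$ be a Witt tower of quadratic spaces and $V\in\cT$. There are labels $L(\pi')$ for $\pi'\in\Irr(O(V))$ and $L_{\cT}(\pi)$ for $\pi\in\Irr(Sp(W))$ with the following properties.

(i) One has $\mu\equiv\dim V\pmod 2$ in $L(\pi')$ and $\mu\not\equiv\dim V\pmod 2$ in $L_{\cT}(\pi)$. Twisting $\pi'$ by $\det$, or replacing $\cT$ by the other tower of the same parity, replaces the label $L$ by $L^t$.

(ii) If $L(\pi')=(\mu;\alpha,\beta)$, then $\Theta_n(\pi')$ is multiplicity free, and $L_{\cT}$ maps its constituents bijectively to the labels $(-1-\mu;\gamma,\delta)$ such that $\beta/\gamma$ and $\delta/\alpha$ are horizontal strips and
\[
\mu+2|\delta/\alpha|-2|\beta/\gamma|=2n-\dim V.
\]
The same rule gives $\Theta_V(\pi)$ in terms of $L_{\cT}(\pi)$, with right side $\dim V-2n-1$.

(iii) The number $\alpha_1+\beta_1$ is the largest $r$ such that the Jacquet module for the stabilizer of an isotropic $r$-space contains the character $\eta\circ\det$ of $GL_r$. Here $\eta=1$ for $\pi'$, and $\eta=\chi^{\dim V}$ for $\pi$.
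\end{theorem}

Let us indicate how this is read from \cite[\S1]{MQZ}. A representation lies in the series induced from $\eta^{\otimes l}\otimes\pi_c$, with $\pi_c$ theta cuspidal in their sense. The Hecke algebra of the series has type $B_l$ and parameters $|k|$ and $|k|^\mu$, where $2\mu$ is the difference of the two first occurrence dimensions of $\pi_c$. The pair $(\alpha,\beta)$ indexes the corresponding character of $W_l$. Then (i) is their comparison of the two normalizations of this algebra, (ii) is their formula for the lifting, and (iii) is Pieri's rule.

We shall often use the following consequence of (ii). Let $\bar\beta=(\beta_2,\beta_3,\ldots)$. A representation with label $L=(\mu;\alpha,\beta)$ has an irreducible first lift, with label $(-1-\mu;\bar\beta,\alpha)$. This lift occurs when
\begin{equation}\label{first}
\dim V-2n=f(L)\quad\text{for }\pi',\qquad\qquad 2n+1-\dim V=f(L)\quad\text{for }\pi.
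\end{equation}
The conservation relation takes the form
\begin{equation}\label{cons}
f(L)+f(L^t)=2(\alpha_1+\beta_1).
\end{equation}
In particular one of $f(L)$, $f(L^t)$ is positive unless $L=(0;\emptyset,\emptyset)$.

The third result is Pan's theorem \cite{P3} that the theta correspondence commutes with a suitable Jordan decomposition. The correspondence changes only the symbol of $\pi$ at the eigenvalue $(-1)^{\dim V}$, and it does so by the rule (ii). Thus $L_{\cT}(\pi)$ records the defect and the bipartition of that symbol, up to transposition. We need only the following part of this.

\begin{theorem}[\cite{P3}]\label{series}
Let $k=\E$, $V\in\cT$ and $\pi\in\Irr(Sp(W))$.

(i) The eigenvalue $(-1)^{\dim V}$ of $\pi$ has multiplicity $2\rk L_{\cT}(\pi)$.

(ii) If $\pi\otimes\pi'$ occurs in $\omega_{W,V}$, then $\lambda_a(\pi)=\lambda_{(-1)^{\dim V}a}(\pi')$ for all $a\neq\pm1$.
\end{theorem}

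\subsection{The functional equation}
Write $1_n$ for the trivial representation of $Sp_{2n}$, and put $\Theta_U(1_n)=0$ for $n<0$.

\begin{lemma}\label{triv}
Let $U$ be a quadratic space of dimension $2N+1$ over $\F$ or $\E$. For all $n\in\mathbb{Z}$,
\[
\Theta_U(1_n)=\nu_{d(U)}\,\Theta_U(1_{N-n}).
\]
\end{lemma}

\begin{proof}
The trivial character is uniform, and it occurs in $R_{T,\theta}$ only for $\theta=1$, where it occurs once. So only the terms of Theorem \ref{pan} with $j=n$ and $\theta=1$ contribute to the uniform projection of $\Theta_U(1_n)|_{SO(U)}$. This projection is zero if $n>N$, and for $0\leq n\leq N$ it is
\[
S_n=\Av_{v\in W_n,\ w'\in W_{N-n}}R_{T_v\times T_{w'},\,\theta_v\otimes1}.
\]
Uniform projection preserves degrees, since the regular character is uniform. Hence $\Theta_U(1_n)=0$ for $n>N$, and we may assume $0\leq n\leq N$.

The function $S_n$ is the semisimple character attached to an element of the dual group with centralizer $Sp_{2n}\times Sp_{2(N-n)}$, and so is irreducible \cite[Theorem 10.7]{DL}. Being uniform, it occurs in $\Theta_U(1_n)|_{SO(U)}$, and comparing degrees gives equality. By \S\ref{spin} the spinor character carries $S_{N-n}$ to $S_n$.

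It remains to compare the actions of $-1\in O(U)$. This element has the same image in $Sp(W\otimes U)$ as $-1\in Sp(W)$, so with our normalization it acts on $\Theta_U(1_n)$ by $\chi(-1)^n$. Writing it as a product of reflections, we get $\nu_{d(U)}(-1)=\chi(d(U)\det U)=\chi(-1)^N$, as required.
\end{proof}

From now on quadratic spaces are over $\E$ unless stated otherwise. Fix a nonsquare $\zeta\in\E^\times$.

\begin{proposition}\label{fe}
Let $\dim V=N$ and $\pi'\in\Irr(O(V))$. For all $n\in\mathbb Z$,
\[
m\big(\Theta_n(\pi')\big)=m\big(\Theta_{N-n}(\nu_\zeta\pi')\big).
\]
\end{proposition}

\begin{proof}
Let $V_{\F}$ be $V$ regarded as a space over $\F$, with the form $\operatorname{Tr}_{\E/\F}(\ ,\ )$, and put $U=V_{\F}\oplus\langle-1\rangle$. Let $H=Sp(W)$. Then $W\otimes_{\F}V_{\F}=W_{\E}\otimes_{\E}V$, and $O(V)\subset SO(U)$. Weil representations are compatible with restriction of scalars and with orthogonal sums \cite{G}. Hence $\omega_{W,U}$ restricts to $\omega_{W_{\E},V}\otimes\bar\omega$ on $H\times O(V)$. Taking $H$-invariants gives
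\[
m\big(\Theta_n(\pi')\big)=\big(\Theta_U(1_n),\pi'\big)_{O(V)}.
\]
By Lemma \ref{triv} it suffices to show that $\nu_{d(U)}$ restricts to $\nu_\zeta$.

Let $v\in V$ with $b=(v,v)\neq0$. The reflection in $v$ acts on $U$ by $-1$ on the plane $\E v$ and trivially on its complement. The value of $\nu_{d(U)}$ on it is therefore $\chi_{\F}$ of the determinant of this plane. That determinant is $\operatorname{N}_{\E/\F}(b)$ times the discriminant of $\E/\F$, which is a nonsquare. So the value is $-\chi_{\E}(b)=\chi_{\E}(\zeta b)$.
\end{proof}

\subsection{Towers of opposite parity}
To use Proposition \ref{fe}, we must know what the lifting from one tower does to the labels for the towers of the other parity. This also follows from Lemma \ref{triv}.

\begin{lemma}\label{square}
Let $\dim V+\dim V'=2(n+n')+1$ and $\nu=\nu_{d(V)d(V')}$. For $\pi'\in\Irr(O(V))$,
\[
\Theta_{V'}\Theta_n(\pi')=\nu\,\Theta_{V'}\Theta_{n'}(\nu\pi').
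\]
\end{lemma}

\begin{proof}
Since $-1$ is a square in $\E$, the representations $\omega_{W,V'}$ are self-dual, and $U=V\oplus V'$ has discriminant $d(V)d(V')$. As $\omega_{W,U}$ restricts to $\omega_{W,V}\otimes\omega_{W,V'}$, the multiplicity of $\pi''$ in $\Theta_{V'}\Theta_n(\pi')$ is that of $\pi'\otimes\pi''^\vee$ in $\Theta_U(1_n)$. Now apply Lemma \ref{triv}.
\end{proof}

\begin{proposition}\label{cross}
Suppose that $\pi\otimes\pi'$ occurs in $\omega_{W,V}$, and let $\cT'$ be a tower whose parity is opposite to that of $\dim V$. Then
\[
L_{\cT'}(\pi)=L(\nu\pi'),\qquad\text{where }\nu=\nu_{d(V)d(\cT')}.
\]
\end{proposition}

\begin{proof}
Write $\dim W=2n$, $L=L_{\cT'}(\pi)$ and $L'=L(\nu\pi')$. Passing to the other choice of $\cT'$ transposes both labels. We first show that $f(L)=f(L')$ for both choices.

Let $V'\in\cT'$ be the space where $\pi$ first occurs, and define $n'$ as in Lemma \ref{square}. The left side in that lemma is nonzero, so $\Theta_{n'}(\nu\pi')\neq0$. By \eqref{first},
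\begin{equation}\label{ineq}
f(L')\geq\dim V-2n'=2n+1-\dim V'=f(L).
\end{equation}
Likewise $f(L'^t)\geq f(L^t)$.

For the opposite bound, let $2r=f(L')+f(L'^t)$. By \eqref{cons} and Theorem \ref{mqz} (iii), the Jacquet module of $\pi'$ for $GL_r$ contains $\chi\circ\det$. By \cite[Chap.~3, IV, Th.~5]{MVW}, the corresponding Jacquet module of $\omega_{W,V}$ is a sum, over $0\leq i\leq\min(r,n)$, of the representations parabolically induced from
\[
1_{GL_{r-i}}\otimes\big((\chi\circ\det)^{\dim V}\,\mathbb{C}[GL_i]\big)\otimes\omega_{W^{(i)},V^{(r)}}.
\]
Here $W^{(i)}$ and $V^{(r)}$ are obtained by removing $i$ and $r$ hyperbolic planes, and the two copies of $GL_i$ acting on $\mathbb{C}[GL_i]$ lie in $GL_r$ and in $Sp(W)$. The character $\chi\circ\det$ of $GL_r$ can occur only for $i=r$. Hence the Jacquet module of $\pi$ for $GL_r$ contains $(\chi\circ\det)^{\dim V+1}$, and so $f(L)+f(L^t)\geq2r$. Thus both inequalities above are equalities.

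We now argue by induction on $\dim W+\dim V$. If $f(L)\leq0$ and $f(L^t)\leq 0$, then $L=L'=(0;\emptyset,\emptyset)$. Otherwise we may choose $\cT'$ so that $f(L)>0$. Since \eqref{ineq} is an equality, $\pi_1=\Theta_{V'}(\pi)$ and $\pi_2=\Theta_{n'}(\nu\pi')$ are both first lifts, and so are irreducible. By Lemma \ref{square}, $\nu\pi_1$ occurs in $\Theta_{V'}(\pi_2)$. Moreover
\[
2n'+\dim V'=2n+\dim V+1-2f(L)<2n+\dim V.
\]
The induction hypothesis, applied to $\pi_2\otimes\nu\pi_1$ and the tower $\cT$ of $V$, gives $L_{\cT}(\pi_2)=L(\pi_1)$. A label is determined by its value of $f$ together with the label of the first lift. Hence $L=L'$.
\end{proof}

\subsection{Solving the functional equation}
For labels $L=(\mu;\alpha,\beta)$ and $L'=(\mu';\alpha',\beta')$, put
\[
P(L,L';x)=\sum x^{\mu+2|\delta/\alpha|-2|\beta/\gamma|},
\]
summed over the labels $(-1-\mu;\gamma,\delta)$ which are adjacent to $L'$ and for which $\beta/\gamma$ and $\delta/\alpha$ are horizontal strips.

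\begin{lemma}\label{comb}
$P(L,L';x)=P(L',L;x^{-1})$.
\end{lemma}

\begin{proof}
Both sides vanish unless $\mu+\mu'\in\{0,-2\}$. On symmetric functions, let $\mathsf h(y)$ and $\mathsf e$ be multiplication by $\sum_iy^ih_i$ and $\sum_ie_i$, and let $\mathsf e^\perp$ be the adjoint of $\mathsf e$. On Schur functions $s_\lambda$ these operators add a horizontal strip, add a vertical strip and remove a vertical strip respectively. They satisfy $\mathsf e\,\mathsf h(y)=\mathsf h(y)\,\mathsf e$ and $\mathsf e^\perp\mathsf h(y)=(1+y)\,\mathsf h(y)\,\mathsf e^\perp$; see \cite[I.5]{Mac}. Put
\[
A(\lambda,\kappa;y)=\langle s_\lambda,\mathsf h(y)\,\mathsf e\,s_\kappa\rangle,\qquad
B(\lambda,\kappa;y)=\langle s_\lambda,\mathsf h(y)\,\mathsf e^\perp s_\kappa\rangle.
\]
If $\mu+\mu'=0$, adjacency means that $\gamma/\alpha'$ and $\beta'/\delta$ are vertical strips. Summing over $\gamma$ and $\delta$ separately gives
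\[
P(L,L';x)=x^\mu A(\beta,\alpha';x^{-2})\,A(\beta',\alpha;x^2).
\]
If $\mu+\mu'=-2$, adjacency means that $\alpha'/\gamma$ and $\delta/\beta'$ are vertical strips. The sum over $\delta$ is then $\langle s_{\beta'},\mathsf e^\perp\mathsf h(x^2)s_\alpha\rangle$, so
\[
P(L,L';x)=x^{\mu+1}(x+x^{-1})\,B(\beta,\alpha';x^{-2})\,B(\beta',\alpha;x^2).
\]
Each expression is unchanged when $L,L'$ are exchanged and $x$ is inverted.
\end{proof}

Call two towers \emph{matched} if they have opposite parities and the product of their discriminants is a nonsquare. There are two matched pairs, one of which appears in Theorem \ref{main1}. Adjacency is preserved when both labels are transposed. So the adjacency of $L_{\cT}(\pi)$ and $L_{\cT'}(\pi)$ does not depend on the matched pair $\{\cT,\cT'\}$.

For $\pi\in\Irr(Sp_{2n}(q^2))$, let $\pi_0$ be the irreducible representation of a symplectic group over $\E$ which has no eigenvalue $\pm1$ and satisfies $\lambda_a(\pi_0)=\lambda_a(\pi)$ for all $a\in\cA$.

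\begin{theorem}\label{reduction}
Let $\cT,\cT'$ be matched. Then $m(\pi)=m(\pi_0)$ if $L_{\cT}(\pi)$ and $L_{\cT'}(\pi)$ are adjacent, and $m(\pi)=0$ otherwise.
\end{theorem}

\begin{proof}
Let $m'(\pi)$ be the asserted value, extended linearly. We show that $m'$ satisfies the functional equation, and then that $D=m-m'$ vanishes.

Let $\pi_0$ be a representation of $Sp_{2n_0}(q^2)$ without eigenvalues $\pm1$, and let $\pi_0^-$ be obtained from it by replacing each $\lambda_a$ by $\lambda_{-a}$. All labels of $\pi_0$ have rank zero by Theorem \ref{series} (i). So its label for one even tower is $(-1;\emptyset,\emptyset)$, and $\pi_0=\Theta_{n_0}(\pi')$ for some $\pi'\in\Irr(O(V))$ with $\dim V=2n_0$. By Proposition \ref{cross}, $L(\nu_\zeta\pi')=(0;\emptyset,\emptyset)$. Hence $\Theta_{n_0}(\nu_\zeta\pi')$ is irreducible, and it equals $\pi_0^-$ by \eqref{neg} and Theorem \ref{series} (ii). Proposition \ref{fe} gives $m(\pi_0)=m(\pi_0^-)$.

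Now let $V$ be any space, of dimension $N$, and let $\pi'\in\Irr(O(V))$. Let $\cT$ be the tower of $V$ and $\cT'$ the tower matched with it. By \eqref{neg}, Theorem \ref{series} (ii) and the last paragraph, $m(\pi_0)$ takes a single value $C$ as $\pi$ runs over the constituents of all lifts of $\pi'$ and of $\nu_\zeta\pi'$. Put $L=L(\pi')$ and $L'=L(\nu_\zeta\pi')$. By Proposition \ref{cross}, the constituents of the lifts of $\pi'$ have label $L'$ for $\cT'$, and those of the lifts of $\nu_\zeta\pi'$ have label $L$. Theorem \ref{mqz} (ii) now gives
\[
\sum_n m'(\Theta_n(\pi'))\,x^{2n-N}=C\,P(L,L';x),\qquad
\sum_n m'(\Theta_n(\nu_\zeta\pi'))\,x^{2n-N}=C\,P(L',L;x).
\]
By Lemma \ref{comb} and Proposition \ref{fe}, we obtain
\begin{equation}\label{D}
D(\Theta_n(\pi'))=D(\Theta_{N-n}(\nu_\zeta\pi')).
\end{equation}

For $\pi\in\Irr(Sp_{2n}(q^2))$, let $N(\pi)$ be the least dimension of a space $V$, of either parity, with $\Theta_V(\pi)\neq0$. For an even tower $\mu$ is odd, so $N(\pi)\leq2n$ by \eqref{first} and \eqref{cons}. For an odd tower $f$ is even, so $N(\pi)<2n$ whenever the labels of $\pi$ for the odd towers have positive rank.

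We prove $D(\pi)=0$ by induction on $n$ and, for fixed $n$, on $N=N(\pi)$. Choose $V\in\cT$ of dimension $N$ with $\pi'=\Theta_V(\pi)\neq0$, and write $L_{\cT}(\pi)=(\mu;\alpha,\beta)$. Then $\pi'$ is irreducible with label $(-1-\mu;\bar\beta,\alpha)$. The constituents of $\Theta_n(\pi')$ have labels $(\mu;\gamma,\delta)$, where $\alpha/\gamma$ and $\delta/\bar\beta$ are horizontal strips and $|\gamma|+|\delta|=|\alpha|+|\beta|$. Thus $|\delta|\geq|\beta|$, and $\delta_i\leq\beta_i$ for $i\geq2$. So $\delta_1>\beta_1$ unless $(\gamma,\delta)=(\alpha,\beta)$. This shows that $\pi$ occurs once in $\Theta_n(\pi')$, and that all other constituents occur earlier in $\cT$. By induction and \eqref{D},
\[
D(\pi)=D(\Theta_{N-n}(\nu_\zeta\pi')).
\]

$\bullet$ If $N<2n$, then $N-n<n$, and the right side vanishes by induction.

$\bullet$ If $N=2n$ and $\rk L_{\cT}(\pi)>0$, then $\mu=2\beta_1-1$, and therefore $\rk L(\pi')=\rk L_{\cT}(\pi)>0$. Every constituent of $\Theta_n(\nu_\zeta\pi')$ has the label $L(\pi')$ for an odd tower, so it occurs in a dimension less than $2n$. The right side again vanishes by induction.

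$\bullet$ If $N=2n$ and $\rk L_{\cT}(\pi)=0$, then all labels of $\pi$ have rank zero, so $\pi=\pi_0$. The labels $(\pm1;\emptyset,\emptyset)$ and $(0;\emptyset,\emptyset)$ are adjacent, and $D(\pi)=0$ by definition.
\end{proof}

\begin{corollary}\label{unip}
If $\pi$ is a unipotent representation of $Sp_{2n}(q^2)$, then $m(\pi)=1$ if $\pi$ is the Steinberg representation, and $m(\pi)=0$ otherwise.
\end{corollary}

\begin{proof}
Take $\cT,\cT'$ as in Theorem \ref{main1}. Here $m(\pi_0)=1$, $L_{\cT'}(\pi)=(0;\emptyset,\emptyset)$ and $\rk L_{\cT}(\pi)=n$. Adjacency requires $\mu=\pm1$ in $L_{\cT}(\pi)$. Then $|\alpha|+|\beta|=n$, so $\pi$ is in the principal series, where $\mu=-1$. The only adjacent label is thus $(-1;(1^n),\emptyset)$. The trivial representation has label $(-1;\emptyset,(n))$, by Theorem \ref{mqz} (ii) with $V=0$. The two characters of $W_n$ differ by the sign character, so $(-1;(1^n),\emptyset)$ is the label of the Steinberg representation.
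\end{proof}

\section{Uniform characters and the product formula}\label{sec4}

We now treat both cases. The first step is the analogue of Corollary \ref{unip} in case (U).

\begin{lemma}\label{unipU}
In case (U), let $\xi$ be a character of $\E^\times$ which is nontrivial on $U_1(q)$, and let $\pi$ be unipotent. Then $m((\xi\circ\det)\pi)$ is $1$ if $\pi$ is the Steinberg representation, and $0$ otherwise.
\end{lemma}

\begin{proof}
Write $\times$ for parabolic induction and $\omega_n$ for the Weil representation of $U_n(q)$. Let $\rho$ be a constituent of $\xi^{\times(n-1)}$. We compute $m(\xi\times\rho)$ by Mackey's formula, using the orbits of $H$ on lines $\ell\subset\E^n$.

An anisotropic line has stabilizer $U_1(q)\times U_{n-1}(q)$, on which $\omega_n=\omega_1\otimes\omega_{n-1}$. Since $\omega_1$ is the sum of the nontrivial characters, this orbit contributes $m(\rho)$.

Suppose that $\ell$ is isotropic. The transvections of $H$ along $\ell$ act trivially on $\ell$ and on $\E^n/\ell$, so only their invariants in $\omega_n$ matter. In the mixed model $\mathbb C[\E]\otimes\omega_{n-2}$, these invariants are the functions supported at $0$. The unipotent radical of the stabilizer of $\ell$ and the Levi factor $\E^\times$ both act trivially on them. The radical maps onto the unipotent radical of the stabilizer of $\ell^\perp/\ell$ in $GL(\E^n/\ell)$. So $z\in\E^\times$ acts on its coinvariants in $\xi\otimes\rho$ by $\xi(z)\xi(z^{-q})$. This character is nontrivial, and the orbit contributes $0$.

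Hence $m(\xi\times\rho)=m(\rho)$. The same description of the invariants shows that $\omega_2$ does not contain $\xi\circ\det$. It follows that $m(\xi^{\times n})=1$, and that $m(\xi^{\times(n-2)}\times(\xi\circ\det_{GL_2}))=0$ for $n\geq2$. The latter representation contains every constituent of $\xi^{\times n}$ except the twisted Steinberg representation, which occurs once in $\xi^{\times n}$.
\end{proof}

\begin{proposition}\label{DLmult}
With the notation of \S\ref{tori},
\begin{equation}\label{DLformula}
m(R^G_{T,\theta})=\sum_\tau\epsilon_\tau\,\sgn(\sigma|_{X\setminus Z_\tau}),
\end{equation}
where $\tau$ runs over the partial roots of $\sigma$ such that $s(\tau x)=\phi(s(x))$ for all $x\in Z_\tau$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For a class function $g$ on $H$, define a function $\Phi^g_T$ on $T$ by requiring that $(R^G_{T,\theta},g)_H=\sum_{t}\theta(t)\Phi_T^g(t)$ for all $\theta$. By Lemma \ref{galois},
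\[
\Phi^1_T(t)=\sum_{\tau\text{ a root},\ t\in T_\tau}|T_\tau|^{-1}.
\]
By \eqref{cond}, the right side of \eqref{DLformula} is $\sum_t\theta(t)\Psi_T(t)$, where
\[
\Psi_T(t)=\sum_{\tau\text{ a partial root},\ t\in T_\tau}\sgn(\sigma|_{X\setminus Z_\tau})\,\epsilon_\tau\theta_\tau(t)\,|T_\tau|^{-1}.
\]
We must show that $\Phi^\omega_T=\Psi_T$. Semisimple elements of $G$ and of $H$ have connected centralizers, and their classes are determined by their eigenvalues. If $t$ is not conjugate into $H$, then $t$ lies in no $T_\tau$, and both functions vanish at $t$ by the character formula \cite[Theorem 4.2]{DL}. Otherwise we may conjugate $(T,t)$ so that $t\in H$. The elements of $G$ conjugating $t$ into $H$ then form the set $HC_G(t)$, and the character formula gives
\begin{equation}\label{green}
\Phi_T^g(t)=\frac1{|C_H(t)|}\sum_{u\in C_H(t)\text{ unipotent}}Q_T^{C_G(t)}(u)\,\overline{g(tu)},
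\end{equation}
where $Q$ denotes the Green function.

Decompose the natural module as $\ker(t-1)\oplus\operatorname{im}(t-1)$. Correspondingly $X=X^1\sqcup X'$, $T=T^1\times T'$ and $t=(1,t')$. The centralizers, the Green function and the Weil character all factor along this decomposition. On elements $h$ without the eigenvalue $1$, the Weil character in rank $r$ is $\chi_{\F}((-1)^r\det(h-1))$ in case (Sp) (see \cite{Th}) and $(-1)^r$ in case (U). So it depends only on the semisimple part of $h$, and \eqref{green} gives
\begin{equation}\label{factor}
\Phi^\omega_T(t)=\Phi^\omega_{T^1}(1)\,\omega(t')\,\Phi^1_{T'}(t').
\end{equation}

If $t\in T_\tau$, then $X'$ is a $\tau$-stable subset of $Z_\tau$. So $\tau$ consists of an arbitrary partial root on $X^1$ and a root $\tau'$ on $X'$ with $t'\in T_{\tau'}$. Moreover $\epsilon_{\tau'}\theta_{\tau'}(t')=\omega(t')$. This is clear in case (U). In case (Sp) it holds because, away from the identity, the Weil character is the quadratic character on $GL_1(q^r)$ and its negative on $U_1(q^r)$ \cite{G}. Therefore
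\[
\Psi_T(t)=\Psi_{T^1}(1)\,\omega(t')\,\Phi^1_{T'}(t').
\]
Comparing with \eqref{factor} and using induction, we get $\Phi^\omega_T(t)=\Psi_T(t)$ for $t\neq1$.

Thus the difference of the two sides of \eqref{DLformula} is independent of $\theta$, and it suffices to check one character. Take $\theta=1$ in case (Sp), and $\theta=\xi\circ\det$ as in Lemma \ref{unipU} in case (U). Then $s$ is a constant not fixed by $\phi$, so only the empty partial root contributes, and the right side is $\sgn(\sigma)$. By Corollary \ref{unip} and Lemma \ref{unipU}, the left side is the multiplicity of the Steinberg character in $R^G_{T,1}$, which is also $\sgn(\sigma)$.
\end{proof}

\begin{theorem}\label{product}
If all eigenvalues of $\pi\in\Irr(G)$ lie in $\cA$, then $m(\pi)=m_0(\pi)$.
\end{theorem}

\begin{proof}
We first note that
\begin{equation}\label{strips}
c^\pm(\lambda,\lambda')=\Big|\sum_\kappa(\pm1)^{|\kappa|}\Big|,
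\end{equation}
where $\kappa$ runs over the partitions such that $\lambda/\kappa$ and $\lambda'/\kappa$ are vertical strips. Indeed, such $\kappa$ exist only if $|\lambda_j-\lambda'_j|\leq1$ for all $j$. In a row where $\lambda_j\neq\lambda'_j$, the part $\kappa_j$ must be the smaller of the two. Among the $n_i$ rows where both equal $i$, one shortens the last $l$ rows, and $0\leq l\leq n_i$ may be chosen independently for each $i$.

Now substitute \eqref{DLformula} into \eqref{uniform}. A partial root that contributes preserves each set $s^{-1}([a])$, so the result is a product over the orbits $[a]$. Since $m(\pi)\geq0$, we need each factor only up to sign. Fix $a$, let $d$ be as in \S\ref{jordan}, and put $\lambda=\lambda_a(\pi)$, $\lambda'=\lambda_{\phi(a)}(\pi)$, $r=|\lambda|$ and $r'=|\lambda'|$. For a partial root $\tau$ over $[a]$, put $I=Z_\tau\cap X_a$ and $j=|I|$.

A cycle of $w_a$ of length $l$ corresponds to a cycle of $\sigma$ of rank $dl$, which is negative exactly when $a$ is self-dual and $l$ is odd. Hence the part of $X\setminus Z_\tau$ lying over $\langle a\rangle$ contributes the sign
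\begin{equation}\label{signs}
(-1)^{d'(r-j)}\sgn(w_a|_{X_a\setminus I}),
\end{equation}
where $d'=d$ if $a$ is self-dual and $d'=d-1$ otherwise.

$\bullet$ Suppose that $\langle\phi(a)\rangle\neq\langle a\rangle$. Then $\tau$ restricts to a bijection from $I$ to a subset of $X_{\phi(a)}$, which intertwines $w_a$ and $w_{\phi(a)}$. Conversely, each such bijection between stable subsets extends to a unique partial root. The integers $d'$ for $a$ and $\phi(a)$ agree, so the product of the two powers of $-1$ in \eqref{signs} is independent of $j$.

If $a$ is self-dual, a cycle of $w_a|_I$ of length $l$ gives a cycle of $\tau$ which is negative exactly when $l$ is odd, so $\epsilon_\tau=(-1)^j$. Otherwise $\epsilon_\tau=1$, since there are no negative cycles in case (Sp) and $|Z_\tau|$ is even in case (U). Thus $\epsilon_\tau=e(a)^j$. For fixed $j$, the sum over $\tau$ of the two permutation signs in \eqref{signs}, as a function of $(w_a,w_{\phi(a)})$, is the character
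\[
\operatorname{Ind}_{\Delta S_j\times S_{r-j}\times S_{r'-j}}^{S_r\times S_{r'}}(1\otimes\sgn\otimes\sgn).
\]
By Pieri's rule, its scalar product with $\rho_\lambda\otimes\rho_{\lambda'}$ is the number of partitions $\kappa$ of size $j$ in \eqref{strips}. So the factor is $\pm c^{e(a)}(\lambda,\lambda')$.

$\bullet$ Suppose that $\langle\phi(a)\rangle=\langle a\rangle$, so that $\lambda'=\lambda$. Let $O$ be the $\phi^2$-orbit of $a$. Then $O$ is stable under $\phi$ or, in case (Sp), under $b\mapsto\phi(b)^{-1}$. Both maps have square $\phi^2$, and a single cycle of even length is not a square. Hence $|O|$ is odd, $a$ is not self-dual, and $d=|O|$. In particular the power of $-1$ in \eqref{signs} is trivial.

Put $\tau_*=\tau$ if $\phi(O)=O$, and $\tau_*=-\tau$ otherwise. Then $v=\tau_*^d|_I$ is a square root of $w_a|_I$. Since $\tau_*=\tau_*^d\sigma^{-(d-1)/2}$ and $\tau_*$ commutes with $\sigma$, every square root $v$ arises from exactly one $\tau$. In case (U) we have $\epsilon_\tau=(-1)^{dj}=(-1)^j$. In case (Sp) with $\phi(O)=O$ there are no negative cycles. In case (Sp) with $\phi(O)=O^{-1}$ the negative cycles of $\tau$ correspond to the odd cycles of $v$. So again $\epsilon_\tau=e(a)^j$.

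The number of square roots of an element of $S_j$ is the value of $\sum_{|\kappa|=j}\rho_\kappa$ on it. Hence, for fixed $j$, the sum over $\tau$ of the signs \eqref{signs} is the character
\[
\operatorname{Ind}_{S_j\times S_{r-j}}^{S_r}\Big(\sum_{|\kappa|=j}\rho_\kappa\otimes\sgn\Big).
\]
By Pieri's rule and \eqref{strips}, the factor is $\pm c^{e(a)}(\lambda,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
In case (U), Theorem \ref{product} applies to every $\pi$. In case (Sp) it gives $m(\pi_0)=m_0(\pi_0)=m_0(\pi)$, and Theorem \ref{reduction} finishes the proof.
\end{proof}

For cuspidal representations the answer can be stated in terms of first occurrences. If $\pi\in\Irr(Sp_{2n}(q^2))$ is cuspidal, then every eigenvalue $a\neq\pm1$ is self-dual, and $\lambda_a(\pi)=(k_a,k_a-1,\ldots,1)$ for some $k_a$ (see \cite{GM}). Put $k_a=0$ if $a$ is not an eigenvalue.

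\begin{corollary}\label{cusp}
Let $\pi$ be an irreducible cuspidal representation of $Sp_{2n}(q^2)$. Then $m(\pi)\leq1$, with equality if and only if both of the following hold.

(i) The dimensions in which $\pi$ first occurs in two matched towers differ by one.

(ii) One has $|k_a-k_{\phi(a)}|=1$ for every eigenvalue $a\neq\pm1$ of $\pi$.
\end{corollary}

\begin{proof}
By Theorem \ref{mqz} (iii), each label of $\pi$ has the form $(\mu;\emptyset,\emptyset)$, and by \eqref{first} the first occurrence is in dimension $2n+1+\mu$. So adjacency is condition (i). For a self-dual $a$ we have $e(a)=-$. On two staircase partitions, not both empty, $c^-$ is $1$ if their lengths differ by one and $0$ otherwise.
\end{proof}

We close with the example $G=SL_2(Q)$, $Q=q^2$. The trivial representation has multiplicity $0$ and the Steinberg representation has multiplicity $1$. Of the four characters of degree $(Q\pm1)/2$, two have multiplicity $1$: the even half of the Weil representation for the form $\langle\zeta\rangle$, and the odd half for the form $\langle1\rangle$. The other two have multiplicity $0$. The $(Q-1)/2$ cuspidal characters of degree $Q-1$ have multiplicity $1$. The character of degree $Q+1$ with eigenvalues $a^{\pm1}$ has multiplicity $2$ if $a^{q+1}=-1$, multiplicity $0$ if $a^{q-1}=-1$, and multiplicity $1$ otherwise. Thus
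\[
\sum_\pi m(\pi)\dim\pi=2Q+\tfrac{Q-1}{2}(Q-1)+\tfrac{Q-1}{2}(Q+1)=Q(Q+1),
\]
which is indeed the dimension of $\operatorname{Ind}_H^G\omega$.

\end{document}
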